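\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\n{\nabla}
\def\nb{\bar\nabla}
\def\f{\varphi}
\def\o{\omega}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\p{\mathfrak{p}}
\def\su{\mathfrak{su}}
\def\LL{{\mathcal L}}
\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\DeclareMathOperator{\grad}{grad}

\newtheorem{ede}{Definition}[section]
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}

\title{Killing vector fields and cones over K--contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self--contained proof of the theorem of Belgun,
Moroianu and Semmelmann which describes the K--contact manifolds with a
Killing vector field of constant length in the complement of the
automorphism algebra: they arise from pseudo--Riemannian 3--Sasakian
manifolds by a partial change of sign of the metric. The proof rests on
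an anticommutation relation for the covariant derivatives of Killing
vector fields on the cone. The same formalism gives the isometry algebra
of a compact Sasakian manifold without Berger's holonomy theorem, and
the description of homogeneous Sasakian manifolds without the
classification of the 3--Sasakian ones.
\end{abstract}

\maketitle

\section{Introduction}

An isometry of a K--contact manifold need not preserve the contact form.
Round spheres and 3--Sasakian manifolds are the familiar examples, and
one would like to know which others exist.

This question was studied by Belgun, Moroianu and Semmelmann \cite{bms}.
They split the Lie algebra of Killing vector fields as
$\g=\g_0\oplus\g_2$, where $\g_0$ is the centralizer of the Reeb field
$\xi$. Their main theorem says that $\g_2$ contains a non--zero vector
field of constant length exactly when $\xi$ belongs to a {\it weakly
K--contact 3--structure}, that is, when the metric is obtained from a
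pseudo 3--Sasakian one by reversing the sign on a suitable distribution.
The purpose of this note is to simplify the proof.

Our method is to work on the cone from the outset, and to represent every
Killing vector field $X$ by its covariant derivative $A_X$ there. The
K--contact condition then reads $A_\xi^2=-1$. Differentiating it along a
Killing vector field shows that $A_X$ anticommutes with $A_\xi$ for all
$X\in\g_2$. This observation, made in Section 2, replaces the spectral
decomposition of $\g$ and the accompanying lemma of \cite{bms}.

In Section 3 we apply it to Sasakian manifolds and recover the description
of $\g$ which goes back to Tanno \cite{ta} and Tachibana--Yu \cite{ty}.
The proof in \cite{bms} quotes a characterization of spheres, a criterion
for 3--Sasakian structures, Gallot's theorem on cones and Berger's
holonomy theorem. We need only Gallot's theorem, and we prove the case
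that we use.

Section 4 contains the main result, Theorem \ref{main}, and depends only
on Section 2. The subalgebra $\su_2$, the change of sign determined by a
triple product, and the use of Hitchin's lemma are ideas of \cite{bms}.
What changes is the work needed to connect them. The decisive Lie bracket
takes one line, the successive differentiations of the structure equation
are replaced by rotating the identity $A_\xi^2=-1$, and a single formula
gives the new metric. There is no case distinction and no appeal to
Kashiwada's theorem \cite{ka}. Hitchin's lemma, which is quoted in
\cite{bms}, is proved in a few lines for every signature.

In Section 5 we reprove the classification of compact simply connected
homogeneous Sasakian manifolds given in \cite{bms}. We show directly that
$\g_0$ is transitive whenever $\g$ is. This avoids both the separate study
of irregular and quasi--regular structures and the classification of
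homogeneous 3--Sasakian manifolds \cite{bgm}.

\bigskip

\section{Killing vector fields on the cone}

All manifolds are connected. Let $(M,g)$ be a compact Riemannian manifold
and $\g$ its Lie algebra of Killing vector fields. The cone
$\bar M=M\times\RM^+$ carries the metric $\bar g=dr^2+r^2g$ and the vector
field $V=r\partial_r$. Its Levi--Civita connection is given by
$$\nb V=\mathrm{Id},\qquad \nb_UW=\n_UW-g(U,W)V$$
for vector fields $U,W$ on $M$, and it is flat if and only if $M$ has
constant curvature 1.

Each $X\in\g$ is also a Killing vector field of the cone. Thus
$$A_X:=\nb X$$
is skew--symmetric, and the 2--form
$\bar g(A_X\cdot,\cdot)=\frac12d(\bar g(X,\cdot))$ is closed. Explicitly,
\begin{equation}\label{ax}
A_XV=X,\qquad A_XU=\n_UX-g(U,X)V\quad(U\in TM).
\end{equation}
Since $\nb$ is torsion--free and invariant under isometries, we have
\begin{equation}\label{br}
[X,Y]=A_YX-A_XY,\qquad \psi^*A_X=A_{\psi^*X},\qquad \LL_YA_X=A_{[Y,X]}
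\end{equation}
for $X,Y\in\g$ and every isometry $\psi$ of $M$. A Killing vector field of
constant length satisfies $\n_XX=0$, so
\begin{equation}\label{unit}
A_XX=-V\qquad\hbox{if } g(X,X)=1.
\end{equation}
These formulas remain valid for an indefinite metric on $M$.

A unit Killing vector field $\xi$ is a {\it K--contact structure} if
$\f:=\n\xi$ and $\eta:=g(\xi,\cdot)$ satisfy $\f^2=-1+\eta\otimes\xi$. By
(\ref{ax}), $A_\xi$ maps $V$ to $\xi$ and $\xi$ to $-V$, and agrees with
$\f$ on $\ker\eta$. We may therefore use the following standard
reformulations (see \cite{ba}, \cite{bms}). The identification of the
almost complex structure of the cone with $\nb\xi$ is also used in
\cite{dr}, to compare two K--contact structures.

\begin{ede}
1. A Killing vector field $\xi$ is a {\em K--contact structure} if
$J:=A_\xi$ satisfies $J^2=-1$. It is {\em Sasakian} if moreover $J$ is
parallel.

2. Three Killing vector fields $\xi_1,\xi_2,\xi_3$ form a {\em 3--Sasakian
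structure} if the endomorphisms $I_a:=A_{\xi_a}$ are parallel and satisfy
the quaternionic relations $I_1^2=I_2^2=I_3^2=I_1I_2I_3=-1$. If the metric
is allowed to be indefinite, we speak of a {\em pseudo 3--Sasakian
structure}.
\end{ede}

In the second case the $\xi_a=I_aV$ are orthonormal, and (\ref{br}) gives
\begin{equation}\label{su2}
[\xi_1,\xi_2]=-2\xi_3,\qquad[\xi_2,\xi_3]=-2\xi_1,\qquad
[\xi_3,\xi_1]=-2\xi_2.
\end{equation}
(In \cite{bms} the $\xi_a$ are time--like; our pseudo 3--Sasakian metrics
are the negatives of theirs.)

Let now $\xi$ be a K--contact structure. We denote by $\g_0$ the kernel and
by $\g_2:=[\xi,\g]$ the image of $\LL_\xi:\g\to\g$.

\begin{elem}\label{key}
Every $X\in\g_2$ satisfies
$$A_XJ=-JA_X\qquad\hbox{and}\qquad[\xi,X]=-2JX.$$
In particular $J\g_2=\g_2$, $\LL_\xi^2=-4$ on $\g_2$, and
$\g=\g_0\oplus\g_2$.
\end{elem}

\begin{proof}
Write $X=[Y,\xi]$ with $Y\in\g$. Then $\LL_YJ=A_X$, and the first identity
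is $\LL_Y(J^2)=0$. It implies
$$[\xi,X]=A_XJV-JX=-JA_XV-JX=-2JX.$$
Hence $\LL_\xi$ acts on its own image as $-2J$, which is invertible with
square $-4$.
\end{proof}

Thus $\g_2$ is the $(-4)$--eigenspace of $\LL_\xi^2$, which is how it is
defined in \cite{bms}.

\bigskip

\section{Sasakian manifolds}

On a Sasakian manifold the anticommutation relation can be combined with
the scarcity of parallel tensors on a cone. The next lemma is due to Gallot
\cite{ga}. As in his proof, we move towards the vertex of one factor.

\begin{elem}\label{gal}
If the cone over the compact manifold $M$ is not flat, then each of its
parallel symmetric endomorphisms is a constant multiple of the identity.
\end{elem}

\begin{proof}
Otherwise there are non--zero parallel orthogonal projections $P$ and
$Q=1-P$. The curvature operators $R(\cdot,\cdot)$ of the cone commute with
$P$, so $R(P\cdot,Q\cdot)=0$ by pair symmetry. Thus $R=R_P+R_Q$, where
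$R_P:=R(P\cdot,P\cdot)$ and $R_Q:=R(Q\cdot,Q\cdot)$.

The vector field $U:=PV$ has parallel derivative $\nb U=P$, whence
$R(U,\cdot)=0$. The second Bianchi identity now gives
$$\nb_UR=-R(P\cdot,\cdot)-R(\cdot,P\cdot)=-2R_P.$$
Consequently
$$U(|R_P|^2)=-4|R_P|^2,\qquad U(|QV|^2)=0,\qquad U(r^2)=2|U|^2\ge0.$$
The trajectory of $-U$ from a point $x$ with $QV_x\ne0$ therefore stays in
the compact set $\{|QV_x|\le r\le r(x)\}$. It exists for all $t\ge0$, and
along it the bounded function $|R_P|^2$ equals $e^{4t}|R_P|^2(x)$. So $R_P$
vanishes at $x$. Such points are dense because $\nb(QV)=Q\neq0$. Hence
$R_P=0$, and likewise $R_Q=0$, a contradiction.
\end{proof}

\begin{ath}[\cite{ta}, \cite{ty}, \cite{bms}]\label{sas}
Let $(M,g,\xi)$ be a compact Sasakian manifold which does not have constant
curvature 1.
\begin{itemize}
\item Either $\g=\g_0$, or $\xi$ belongs to a 3--Sasakian structure.
\item If $(\xi_1,\xi_2,\xi_3)$ is a 3--Sasakian structure on $(M,g)$, with
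span $\s\cong\su_2$, then $\g=\g'\oplus\s$ as Lie algebras, where $\g'$ is
the centralizer of $\s$.
\end{itemize}
\end{ath}

\begin{proof}
Let $\p$ be the space of those $X\in\g$ for which $A_X$ is parallel. By
(\ref{br}) it is an ideal. It contains $\xi$, and hence $\g_2$. For
$X,Y\in\p$ the endomorphism $A_XA_Y+A_YA_X$ is a constant scalar by Lemma
\ref{gal}. Evaluating on $V$ we find that $g(X,Y)$ is constant and
\begin{equation}\label{cl}
A_XA_Y+A_YA_X=-2g(X,Y).
\end{equation}

1. If $\g_2\ne0$, pick $X\in\g_2$ of length 1. Then $J$ and $A_X$ are
anticommuting parallel complex structures, and $A_{JX}=\nb(JX)=JA_X$. So
$(\xi,X,JX)$ is a 3--Sasakian structure.

2. We have $\s\subset\p$. If $X\in\p$ is orthogonal to $\s$, then by
(\ref{cl}) $A_X$ anticommutes with $I_1$, with $I_2$ and with $I_3=I_1I_2$,
which forces $X=0$. Thus $\s=\p$ is an ideal. Since $\su_2$ has no center
and only inner derivations, $\g=\g'\oplus\s$.
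\end{proof}

\bigskip

\section{K--contact manifolds}

We first recall the structures introduced in \cite{bms}.

\begin{ede}\label{weak}
A {\em weakly K--contact 3--structure} on $(M,g)$ consists of a pseudo
3--Sasakian structure $(h,\xi_1,\xi_2,\xi_3)$ and an $h$--orthogonal
splitting $TM=T^+\oplus T^-$ such that:

1. the $\xi_a$ lie in $T^+$, and the splitting is preserved by their flows
and by the endomorphisms $\n^h\xi_a$;

2. $g$ is obtained from $h$ by reversing the sign on $T^-$.
\end{ede}

The invariance under $\n^h\xi_a$ is implicit in \cite{bms}; it is what
makes the $\xi_a$ K--contact for $g$. The description by Konishi bundles is
recalled after the theorem.

The following lemma, and the idea of viewing an eigenbundle as the kernel
of a closed form, are due to Hitchin \cite{hi}. For indefinite metrics see
also \cite{bms} and \cite{bk}.

\begin{elem}\label{hit}
Let $I_1,I_2,I_3$ be skew--symmetric endomorphisms on a pseudo--Riemannian
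manifold $(N,h)$ which satisfy the quaternionic relations. If the forms
$\o_a:=h(I_a\cdot,\cdot)$ are closed, then the $I_a$ are parallel.
\end{elem}

\begin{proof}
We complexify, and set $L:=\ker(I_1-i)$. Since $I_2-iI_3=iI_2(I_1-i)$, the
bundle $L$ is the kernel of the closed form $\o_2-i\o_3$, and so is
involutive. For sections $Z,W$ of $L$ and any vector $U$ we have
$(\n_UI_1)Z=(i-I_1)\n_UZ$. In particular
$(\n_ZI_1)W-(\n_WI_1)Z=(i-I_1)[Z,W]=0$. Two of the three terms of $d\o_1$
therefore cancel, leaving
$$0=d\o_1(U,Z,W)=h((\n_UI_1)Z,W)=2i\,h(\n_UZ,W).$$
As $L$ is isotropic of half dimension, this means $\n_UZ\in L$. So $L$ and
$\bar L$ are parallel, and hence so is $I_1$. The same holds for $I_2$ and
$I_3$ by cyclic symmetry.
\end{proof}

\begin{ath}[\cite{bms}]\label{main}
Let $(M,g,\xi_1)$ be a compact K--contact manifold. Then $\g_2$ contains a
non--zero vector field of constant length if and only if $\xi_1$ is the
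first vector field of a weakly K--contact 3--structure on $(M,g)$.
\end{ath}

\begin{proof}
Let $\xi_2\in\g_2$ have length 1. Then $\xi_3:=J\xi_2$ is a unit vector
field in $\g_2$ as well. Write $J_a:=A_{\xi_a}$, so that $J_1=J$. By Lemma
\ref{key}, $J_1$ anticommutes with $J_2$ and $J_3$, and the first and third
relations in (\ref{su2}) hold. The second follows from (\ref{br}) and
(\ref{unit}):
$$[\xi_2,\xi_3]=-J_3J_1\xi_3-J_2J_1\xi_2=J_1(J_3\xi_3+J_2\xi_2)=-2\xi_1.$$
Thus the $\xi_a$ span a copy of $\su_2$, on which their flows generate all
rotations. These flows are isometries, so by (\ref{br}) they carry the
identity $J_1^2=-1$ to $(\sum t_aJ_a)^2=-1$ for every unit vector
$t\in\RM^3$. In other words,
$$J_aJ_b+J_bJ_a=-2\delta_{ab}.$$

It follows that $\sigma:=-J_1J_2J_3$ is a symmetric involution commuting
with the $J_a$. Moreover
$$\sigma V=-J_1J_2J_1\xi_2=-J_2\xi_2=V.$$
So $\sigma$ fixes each $\xi_a=J_aV$ and preserves $V^\perp=TM$, and by
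(\ref{ax}) it does not depend on $r$. Put
$$h:=g(\sigma\cdot,\cdot),\qquad I_a:=\sigma J_a.$$
The cone metric of $h$ is $\bar h=\bar g(\sigma\cdot,\cdot)$. We have
$I_a^2=-1$ and $I_1I_2I_3=-\sigma^4=-1$, while
$\bar h(I_a\cdot,\cdot)=\bar g(J_a\cdot,\cdot)$ is a closed 2--form. By
Lemma \ref{hit} the $I_a$ are parallel for $\bar h$. Hence $\xi_a=I_aV$ has
the skew--symmetric covariant derivative $I_a$ with respect to $\bar h$.
This shows that the $\xi_a$ are Killing for $h$ and form a pseudo
3--Sasakian structure.

Let $T^\pm\subset TM$ be the $(\pm1)$--eigenbundles of $\sigma$. The flows
of the $\xi_a$ preserve $g$ and $h$, and therefore $\sigma$. Finally,
$\sigma$ commutes with $I_a$, and so with its tangential part $\n^h\xi_a$.
All the conditions of Definition \ref{weak} are met.

Conversely, in a weakly K--contact 3--structure the flows of the $\xi_a$
preserve $h$ and the splitting, hence $g$. By (\ref{su2}), the unit vector
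field $\xi_2=\frac12[\xi_1,\xi_3]$ then lies in $\g_2$.
\end{proof}

\noindent{\bf Remark.} Compactness is not needed in this theorem. At each
point, local flows give $(\sum t_aJ_a)^2=-|t|^2$ for $t$ near $(1,0,0)$,
and a polynomial identity which holds on an open set holds everywhere.

\medskip
\noindent{\bf The Konishi bundle.} The pseudo 3--Sasakian metrics of
\cite{bms} are presented through Konishi's construction \cite{kon}. Let us
check that the metric $h$ above is of this form. Let $D\subset TM$ be the
orthogonal complement of the $\xi_a$, and let $Q$ be a local leaf space of
the foliation which they span. If $D=0$, then $Q$ is a point, so we assume
$D\neq0$.

The flows of the $\xi_a$ preserve $h|_D$ and the splitting of $D$, and they
rotate the triple $(I_a|_D)$. Hence $Q$ inherits a metric $h_Q$, a
splitting into a positive and a negative distribution, and a rank 3 bundle
$E\subset\mathrm{End}(TQ)$. On horizontal lifts, the Levi--Civita
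connection of $h_Q$ is the $D$--component of that of $\bar h$. The $I_a$
are parallel and preserve $D$ and its orthogonal complement. So along each
curve tangent to $D$, the triple $(I_a|_D)$ projects to a parallel frame
of $E$.

Therefore $E$ is parallel, and $x\mapsto(I_a|_{D_x})$ is an
$\su_2$--equivariant local diffeomorphism from $M$ to the $SO_3$--bundle of
frames of $E$, which takes $D$ to the horizontal distribution. The forms
$\eta_a:=h(\xi_a,\cdot)$ are thus the components of the connection form,
and $h=h_Q+\sum\eta_a^2$ is Konishi's metric over the
pseudo--Riemannian quaternion--K\"ahler manifold $Q$. The identity
$d\eta_a=2h(I_a\cdot,\cdot)$ on $D$ expresses the curvature of $E$ by the
K\"ahler forms, which is the additional condition required when
$\dim Q=4$. Globally the leaf space is in general only an orbifold, as
happens already for 3--Sasakian manifolds \cite{bgm}, and the term
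``Konishi bundle'' has to be understood accordingly.

\bigskip

\section{Homogeneous Sasakian manifolds}

In this section $(M,g,\xi)$ is a compact simply connected Sasakian
manifold. A subalgebra of $\g$ is called {\it transitive} if its values
span every tangent space. Thus $M$ is homogeneous as a Riemannian manifold
if and only if $\g$ is transitive. For $X,Y\in\g_0$ we have
$\LL_X\eta=\LL_Y\eta=0$, and since $d\eta=2g(\f\cdot,\cdot)$ this gives
\begin{equation}\label{mom}
\grad\eta(X)=-2\f X,\qquad d\eta(X,Y)=\eta([X,Y]).
\end{equation}

\begin{elem}\label{tr}
If $\g$ is transitive, then so is $\g_0$.
\end{elem}

\begin{proof}
If $M$ has constant curvature 1, it is the unit sphere, $J$ is a constant
complex structure, and $\g_0$ is the corresponding unitary algebra. By
Theorem \ref{sas} we may therefore assume that the cone is not flat, that
$\xi\in\s$ and that $\g=\g'\oplus\s$. Then $\dim M=4n+3$ with $n\ge1$,
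because the curvature of the cone annihilates $V$ and the $I_aV$. We show
that $\g'\subset\g_0$ is transitive.

Let $(X_\alpha)$ be a basis of $\g'$ which is orthonormal for the $L^2$
product, and put
$$q(\zeta,\zeta'):=\sum g(\zeta,X_\alpha)\,g(\zeta',X_\alpha),
\qquad\zeta,\zeta'\in\s.$$
Fix $x\in M$ and a unit eigenvector $\zeta$ of the symmetric form $q_x$ on
$\s$. It is a Sasakian structure commuting with $\g'$, so (\ref{mom})
applies to $\g'$ and to the tensors $\eta_\zeta,\f_\zeta$ of $\zeta$.

The function $f:=q(\zeta,\zeta)$ is invariant under $\g'$, since $\g'$ acts
on itself by skew--symmetric maps. For $Y\in\s$, the derivative
$Y(f)=2q(\zeta,[Y,\zeta])$ vanishes at $x$, since $[Y,\zeta]\perp\zeta$. By
transitivity $df_x=0$. According to (\ref{mom}), this says that
$Z:=\sum g_x(\zeta,X_\alpha)X_\alpha\in\g'$ satisfies $\f_\zeta Z_x=0$,
that is,
$$Z_x=f(x)\,\zeta_x.$$

If $f(x)$ were zero, $\eta_\zeta$ would vanish on
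$\g'_x:=\{X_x\mid X\in\g'\}$. By (\ref{mom}), $\g'_x$ would then be an
isotropic subspace of the $(4n+2)$--dimensional symplectic space
$\ker\eta_\zeta$. This is impossible, as $\dim\g'_x\ge4n>2n+1$. Hence
$\zeta_x\in\g'_x$. The eigenvectors of $q_x$ span $\s$, so $\g'_x=T_xM$.
\end{proof}

Let $(N,g_N,\o)$ be a compact Hodge manifold, that is, a K\"ahler manifold
for which $[\o]$ is a positive multiple of an integral class. By its {\it
canonical $S^1$--bundle} we mean a principal $\RM/2\pi\ZM$--bundle
$p:M\to N$ with a connection form $\theta$ such that
$\ell\,d\theta=2p^*\o$ for some $\ell>0$, equipped with $\eta=\ell\theta$
and $g=p^*g_N+\eta^2$. As noted in \cite{bms}, Boyer and Galicki had proved
the next result for a transitive automorphism group. The regularity of
homogeneous contact forms goes back to Boothby and Wang \cite{bw}.

\begin{ath}[\cite{bms}]\label{hom}
The isometry group of a compact simply connected Sasakian manifold $M$ is
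transitive if and only if $M$ is the canonical $S^1$--bundle of a compact
simply connected homogeneous Hodge manifold.
\end{ath}

\begin{proof}
Suppose that $M$ is homogeneous, so that $\g_0$ is transitive by Lemma
\ref{tr}. Let $T$ be the closure of the flow of $\xi$ in the isometry
group. It is a torus commuting with $\g_0$. For $Z$ in its Lie algebra, the
function $\eta(Z)$ is $\g_0$--invariant, hence constant, and (\ref{mom})
shows that $Z$ is a constant multiple of $\xi$. So $T$ is a circle. It acts
freely, because it commutes with a transitive group.

The quotient $N:=M/T$ is compact, simply connected and homogeneous. The
parallel endomorphism $J$ preserves $\ker\eta$ and its orthogonal
complement in $T\bar M$. As in Section 4, it therefore induces a parallel
complex structure on $N$, whose K\"ahler form satisfies $2p^*\o=d\eta$. If
the fibers have length $2\pi\ell$, then $\theta:=\eta/\ell$ is a connection
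form, and $[\o]/\pi\ell$ is integral.

For the converse we lift Killing vector fields as in \cite{bms}. If $X$ is
Killing on $N$, then $\LL_X\o$ is harmonic and exact, hence zero. Since $N$
is simply connected, $2\o(X,\cdot)=-df$ for some function $f$. If $X^*$
denotes the horizontal lift, then $X^*+f\xi$ preserves $\eta$ and $p^*g_N$,
and so is Killing. Together with $\xi$, these vector fields span every
tangent space of $M$.
\end{proof}

\bigskip

\end{document}
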